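\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Al}{\Delta^{(2)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The $L^2$-Alexander invariant detects the two-bridge knots of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L^2$-Alexander invariant detects, up to mirror image, every two-bridge knot of genus at most one, and in particular every twist knot. The proof rests on an exact asymptotic formula at $t=0$ for the genus one knots whose invariant is monic.
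\end{abstract}

\maketitle

\section{Introduction}

In 2006, Li and Zhang \cite{LZ} attached to every knot $K$ a function $\Al_K$ of a positive real variable, by running Fox's construction of the Alexander polynomial over the space $\ell^2$ of the knot group. By a theorem of L\"uck and Schick \cite{LS}, its value at $1$ gives the simplicial volume.

In 2013, Ben Aribi \cite{BA1} proved that this $L^2$-Alexander invariant detects the unknot. Liu \cite{Liu} and Friedl--L\"uck \cite{FL} later showed that it determines the genus. Ben Aribi also proved that it detects the trefoil, the knots $4_1$ and $5_2$, and an infinite family of cables of $4_1$, see \cite{BA2}. To our knowledge, $4_1$ and $5_2$ are the only hyperbolic knots for which detection has been established. Both proofs use the classification of the hyperbolic manifolds of smallest volume.

The unknot, the trefoil, $4_1$ and $5_2$ are the first members of a two-parameter family. Let $K(m,n)$ be the image of one of the Borromean rings after $-1/m$ and $-1/n$ surgery on the other two. These \emph{double twist knots} are the two-bridge knots of genus at most one, and the $K(m,\pm1)$ are the twist knots. We show that all of them are detected.

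\begin{thm}[Main theorem]\label{main}
Let $m,n\in\Z$ and let $J$ be any knot in $S^3$. Then $\Al_J=\Al_{K(m,n)}$ if and only if $J$ is $K(m,n)$ or its mirror image.
\end{thm}

The volumes of these knots go up to $7.32\ldots$, far beyond the classified range, so we draw further information from the behaviour of the invariant near $t=0$. Normalize $\Al_J$ so that it has a finite positive limit at $0$, and call it \emph{monic} if this limit is $1$. Put
\[
\omega(p)=\frac1p\cot\frac{\pi}{2p}\quad(p\geq2),\qquad \omega(\infty)=\frac2\pi .
\]
A \emph{slab} is a thickened punctured torus in which one horizontal curve has been drilled out or surgered. Precise definitions are in Section \ref{slabs}.

\begin{thm}\label{formula}
Let $J$ be a non-fibered knot of genus one such that $\Al_J$ is monic.

(1) The JSJ piece of the exterior of $J$ that contains the boundary is a cycle of slabs.

(2) If this cycle has orders $p_1,\dots,p_k$ and intersection numbers $d_1,\dots,d_k$, then
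\[
\log\Al_J(t)\ \sim\ \frac k2\Big(\prod_{i=1}^k d_i\,\omega(p_i)^2\Big)^{1/k}\,t^{2/k}\qquad(t\to0^+).
\]
\end{thm}

For example, $\log\Al_{5_2}(t)\sim t^2/8$, and $\log\Al_{K(m,n)}(t)\sim\omega(|m|)\,\omega(|n|)\,t$ when $|m|,|n|\geq2$. The constant in (2) is transcendental exactly when $J$ is a satellite, which has the following consequence.

\begin{cor}\label{finite}
A genus one knot with monic $L^2$-Alexander invariant shares this invariant with only finitely many knots if and only if it is not a satellite.
\end{cor}

Section \ref{prelim} collects background and introduces slabs. The two parts of Theorem \ref{formula} are proved in Sections \ref{monic} and \ref{asymptotic}. Theorem \ref{main} and Corollary \ref{finite} follow in Section \ref{detection}. A comparison of volumes, Proposition \ref{volumes}, is postponed to Section \ref{volproof}. Section \ref{open} lists what remains open.

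\section{Preliminaries}\label{prelim}

We refer to \cite{AFW} for standard results on $3$-manifold groups. These include residual finiteness, coherence, tameness, the covering theorem, virtual fibering and the vanishing of Whitehead groups.

\subsection{The Fuglede--Kadison determinant}

For a square matrix $A$ over the von Neumann algebra of a group $G$, we write $\tr A$ for the von Neumann trace and $\det A=\exp\tr\log|A|$. This determinant is zero if $A$ is not injective. It is multiplicative for products and for triangular blocks, it is unchanged by induction, and restriction to a subgroup of index $n$ raises it to the power $n$. It extends to log-integrable affiliated operators \cite{HS}. For $\theta\colon G\to\R$ and $t>0$, let $A^{\theta,t}$ be obtained from a matrix $A$ over $\C G$ by replacing each $g$ with $t^{\theta(g)}g$.

\begin{prop}\label{dets}
Let $G$ be finitely generated and residually finite, and let $A$ be a square matrix over $\C G$.

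(1) \cite[Theorem 5.1]{Liu} If $\det A>0$, then $\det A^{\theta,t}>0$ for all $t$.

(2) \cite[Theorem 3.2]{Du} If $\theta\geq0$ on the support of $A$, and $A_0$ is the part of $A$ supported in $\ker\theta$, then $\det A\geq\det A_0$.

(3) \cite[Theorem 2.3]{BA3} If $\alpha,\beta$ freely generate a free group, then $\det(1\pm\alpha\pm\beta)=2/\sqrt3$.
\end{prop}

\subsection{The $L^2$-Alexander invariant}

Let $M_J$ be the exterior of a knot $J$ and $\phi$ a generator of $H^1(M_J;\Z)$. Up to a power of $t$, we have $\Al_J(t)=\tau^{(2)}(M_J,\phi)(t)\max(1,t)$, where $\tau^{(2)}$ is the $L^2$-Alexander torsion of \cite{DFL}. By \cite[Theorem 1.2]{Liu}, these functions have a unique representative with a finite positive limit at $0$, and this limit is at least $1$. \emph{We always use this representative.} We need the following facts, which are collected in \cite[Section 1]{BFH}.

\begin{itemize}
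\item $\Al_J$ is unchanged by reversal and by mirror image. It determines the genus of $J$ and the total volume $\vol(J)$ of the hyperbolic pieces of $M_J$.
\item $\tau^{(2)}$ is multiplicative over JSJ pieces and under finite covers. A piece $N$ on which $\phi$ vanishes contributes $\exp(\vol(N)/6\pi)$.
\item If $J$ is fibered, then $\Al_J=1$ near $0$.
\end{itemize}

A \emph{Seifert torus} is a Seifert surface of genus one.

\begin{lem}\label{root}
Let $J$ be a non-fibered knot of genus one and $N$ the JSJ piece containing $\partial M_J$. Then $N$ is hyperbolic and contains a Seifert torus, and $\phi$ vanishes on the other pieces. If $\Al_J$ is monic, then the other pieces have volume zero and $\Al_J=\tau^{(2)}(N,\phi)$ on $(0,1]$.
\end{lem}

\begin{proof}
If $N$ were Seifert fibered, $J$ would be a torus knot, a cable or a composite knot. Among these only the trefoils have genus one. So $N$ is hyperbolic, and $\phi|_N$ has Thurston norm at least $1$.

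The norm of $\phi$ is $1$, and it is additive over JSJ pieces \cite{EN}. The components of $M_J\setminus N$ are nontrivial knot exteriors on which $\phi$ has norm zero, so $\phi$ vanishes on them. A norm minimizing surface in $N$ can therefore be chosen with one longitude as its boundary. The last assertion follows from multiplicativity.
\end{proof}

\subsection{Slabs and their groups}\label{slabs}

Let $\Sigma$ be a torus with one hole and $c\subset\Sigma$ a nonseparating curve. Remove a tube around $c\times\{1/2\}$ from $\Sigma\times[0,1]$. The new boundary torus has a basis $(c,y)$, where $c$ is horizontal and $y$ is the meridian of the tube. We call this manifold the \emph{slab of order $\infty$}. Its Dehn filling along $rc-py$, with $p\geq2$ and $r$ prime to $p$, is a \emph{slab of order $p$}. Such pieces are familiar from the study of disjoint Seifert tori, see \cite{VS}.

A \emph{cycle of slabs} is an oriented manifold obtained from slabs $M_1,\dots,M_k$ by gluing the top of each $M_i$ to the bottom $\Sigma_{i+1}$ of $M_{i+1}$, cyclically. Its \emph{intersection numbers} $d_i$ are the geometric intersection numbers of $c_i$ and $c_{i+1}$ in $\Sigma_{i+1}$.

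Let $G$ be its group. Passing to the infinite cyclic cover, we let $i$ range over $\Z$. Adding $k$ to the indices is then conjugation by a stable letter $\mu$. Put $P_i=\langle c_i,y_i\rangle$. This is $\Z^2$ if $p_i=\infty$. Otherwise it is generated by an element $x_i$ with $c_i=x_i^{p_i}$ and $y_i=x_i^{r_i}$. The free groups $F_i=\pi_1\Sigma_i$ satisfy
\[
F_i=\langle a_i,c_i\rangle,\qquad F_{i+1}=\langle a_i',c_i\rangle,\qquad a_i'=a_iy_i,
\]
\[
\pi_1M_i=F_i*_{\langle c_i\rangle}P_i=F_{i+1}*_{\langle c_i\rangle}P_i .
\]

\begin{lem}\label{groups}
In a hyperbolic cycle of slabs, the following hold.

(1) $d_i\geq1$.

(2) If $gP_ig^{-1}\cap P_j\neq1$ with $1\leq i,j\leq k$, then $i=j$ and $g\in P_i$.

(3) Generators can be chosen so that $(\partial c_{i+1}/\partial a_i')\,a_i$ is a sum of $d_i$ elements that lie in distinct double cosets $P_{i+1}gP_i$.
\end{lem}

\begin{proof}
(1) If $d_i=0$, the centralizer of $c_i$ contains the nonabelian group $P_i*_{\langle c_i\rangle}P_{i+1}$. This is impossible in a torsion-free Kleinian group.

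(3) A nonseparating curve on $\Sigma$ can be drawn so that it always crosses $c_i$ in the same direction. After conjugating and inverting, we may thus assume that
\[
c_{i+1}=c_i^{n_1}a_i'\cdots c_i^{n_{d_i}}a_i' .
\]
The terms of the sum are the $h_jy_i^{-1}$, where $h_j$ is the prefix ending with the $j$-th letter $a_i'$. Suppose $gh_jg'=h_l$ with $g\in P_{i+1}$ and $g'\in P_i$. Normal forms in $\pi_1M_{i+1}*_{F_{i+1}}\pi_1M_i$ give $g\in\langle c_{i+1}\rangle$ and $g'\in\langle c_i\rangle$. Counting the letters $a_i'$ gives $j\equiv l\pmod{d_i}$.

(2) Let $1\neq h\in P_i$ act on the tree dual to the surfaces $\Sigma_j$. The group $\langle c_i\rangle$ is malnormal in $F_i$ and in $F_{i+1}$. Hence $P_i$ is malnormal in $\pi_1M_i$. Moreover, at the vertex $M_i$, the element $h$ fixes no edge if $h\notin\langle c_i\rangle$, and it fixes exactly the $P_i$-translates of $\Sigma_i$ and $\Sigma_{i+1}$ otherwise.

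A nontrivial power of $c_i$ fixes no other edge at $M_{i+1}$. It is not conjugate in $F_{i+1}$ into $\langle c_{i+1}\rangle$, which excludes the bottom edges. Written as in (3), with $a_{i+1}=a'_{i+1}y_{i+1}^{-1}$, it is conjugate to a cyclically reduced word of length at least $2$ in $F_{i+2}*_{\langle c_{i+1}\rangle}P_{i+1}$, which excludes the top edges. The same holds at $M_{i-1}$.

So the vertex $M_i$ is the centre of the fixed tree of $h$. The hypothesis of (2) thus forces $i=j$ and $g\in\pi_1M_i$, and then $g\in P_i$.
\end{proof}

Take the $\Sigma$-bundle with monodromy $\pm\mathrm{Id}$, and put two curves with intersection number one at different levels. Surgery on them gives a cycle of two slabs, denoted $N^{\pm}(p_1,r_1;p_2,r_2)$. For the sign $+$, the complement of the two curves is the $3$-torus minus three orthogonal circles, that is, the exterior of the Borromean rings. The $c_j$ and $y_j$ are meridians and longitudes of the rings. Hence:
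\begin{itemize}
\item for $|m|,|n|\geq2$, the exterior of $K(m,n)$ is $N^+(|m|,\pm1;|n|,\pm1)$;
\item for $|m|\geq2$ and $|n|=1$, the second surgery is a Dehn twist, and the exterior is a cycle with $k=1$, $p_1=|m|$, $d_1=1$.
\end{itemize}

\begin{prop}\label{volumes}
Fix integers $p_1,p_2\geq2$. The manifolds $N^\pm(p_1,r_1;p_2,r_2)$ are hyperbolic, and their volume $v(r_1,r_2)$ does not depend on the sign. Moreover:

(1) $v(\lambda r_1,\lambda r_2)>v(r_1,r_2)$ whenever $\lambda>1$ and both sides are defined;

(2) $v(1,1)\neq v(1,-1)$;

(3) if $r_1,r_2$ are odd and $|r_1r_2|\geq4p_1p_2-1$, then $v(r_1,r_2)>v(1,\pm1)$.
\end{prop}

The proof is given in Section \ref{volproof}.

\section{Genus one knots with monic invariant}\label{monic}

Liu \cite{Liu} suggested that the limit of the torsion at $0$ reflects the guts of a minimal surface, and Duan \cite{Du} proved that it depends only on them. In this section we prove the statement of this kind that we need, namely Theorem \ref{formula}(1). Let $J$ be as in that theorem, let $N$ be as in Lemma \ref{root}, and put $G=\pi_1N$.

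\subsection{The transition graph}

By the theorems of Agol \cite{Ag} and Wise, there is a finite cover $N'$, with group $G'$, in which $\phi$ lies in the closure of a fibered cone. Fix a primitive integral class $\psi$ in this cone. As in \cite{DFL,Du}, we compute torsions from its pseudo-Anosov monodromy.

Represent the monodromy on its invariant train track \cite[Section 3]{BH}, whose real edges correspond to the rectangles of a Markov partition. Let $\Gamma$ be the transition graph and $\widetilde\Gamma$ its lift to the universal cover $\widetilde N$. Along each arrow, $\psi$ increases by one. Let $T$ be the signed adjacency matrix of $\widetilde\Gamma$, a matrix over $\Z G'$. Then $C_*(\widetilde N)$ is homotopy equivalent to the mapping cone of a block triangular chain map. Its diagonal blocks are $1-T$ and some matrices $1-T'$ with $T'$ nilpotent or monomial.

Paths and cycles in graphs are directed. We use three standard properties \cite{BH,FLP}.
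\begin{itemize}
\item[(a)] At most one path joins two given vertices of $\widetilde\Gamma$, because train paths embed in the universal cover of the fiber.
\item[(b)] Cycles code closed orbits of the suspension flow. By Fried's theorem, $\phi\geq0$ on cycles.
\item[(c)] The coding is finite-to-one, and all but finitely many closed orbits avoid the sides of the rectangles. A cycle $x$ that codes such an orbit is loxodromic. Its lift is the only bi-infinite path invariant under a nontrivial power of $x$, because a lift of a pseudo-Anosov map has at most one fixed point.
\end{itemize}

Let $\theta$ be an integral class that is nonnegative on cycles. A \emph{$\theta$-component} is a component of the union of the cycles on which $\theta$ vanishes. After a diagonal conjugation, $\theta\geq0$ on every arrow. Apply Proposition \ref{dets}(2) to $\theta$, and then to $\psi$ on each diagonal block. For every $\theta$-component $\Gamma_0$, with matrix $T_0$, we get
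\begin{equation}\label{face}
\det(1-T^{\theta,t})\ \geq\ \det(1-T_0)\ \geq\ 1 .
\end{equation}
For $\theta=\phi$ and $t\leq1$, the left side is bounded, and the blocks $1-T'$ contribute only powers of $t$ to the torsion. So the left side is $\Al_J(t)^{[G:G']}$. Since $\Al_J$ is monic, $\det(1-T_0)=1$ for every $\phi$-component.

\begin{lem}\label{entropy}
Every $\phi$-component is a single cycle.
\end{lem}

\begin{proof}
Suppose $\Gamma_0$ is not. We will show that $\det(1-T_0)>1$.

The image $G_0\subset\ker\phi$ of $\pi_1\Gamma_0$ is finitely presented. Attach finitely many discs to $\Gamma_0$ to obtain a complex with group $G_0$. Extend $\psi$ to a generic equivariant piecewise linear function on its universal cover, with the vertices of the graph at integral heights. Call the components of $\psi^{-1}(\frac12+\Z)$ \emph{walls}. They are the edges of an oriented tree $\mathcal T$, and each arrow crosses one wall, positively.

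The stabilizer of a wall is finitely generated and lies in $\ker\phi\cap\ker\psi$. The classes $\phi$ and $\psi$ are independent, so this stabilizer is not a virtual fiber. It is therefore geometrically finite.

\emph{Step 1.} Choose a cycle $x$ of $\Gamma_0$ as in (c), based at a vertex $v$. We claim that, for some $n$,
\begin{itemize}
\item[($*$)] a path with the same image in $\mathcal T$ as a lift of $x^{2n}$ has the same midpoint.
\end{itemize}
Let $w$ be a wall crossed by the lift of $x$. No nontrivial power of $x$ fixes $w$, so the fixed points of $x$ are outside the limit set of the stabilizer of $w$. For large $j$, the stabilizers of $w$ and $x^jw$ thus have disjoint limit sets, and intersect trivially.

It follows that only finitely many paths have the same image as a given long segment of the lift of $x$. The bi-infinite paths with the same image as the whole lift use boundedly many vertices at each height, so by (a) there are finitely many of them. They are permuted by $x$, so by (c) there is only one. K\"onig's lemma now gives ($*$).

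\emph{Step 2.} Take distinct closed paths $a,b$ at $v$ of equal length, and $l>4n$. Put
\[
\alpha=x^lax^lax^l,\qquad\beta=x^lbx^lbx^l,
\]
and let $L$ be their length. By ($*$) and (a), lifts of $\alpha$ and $\beta$ with the same origin have images in $\mathcal T$ that separate before the end of $x^lax^{2n}$. The symmetric statement holds for lifts with the same endpoint.

These two overlaps are disjoint. After folding them, the Cayley tree of the free group on $\alpha,\beta$ immerses in $\mathcal T$, and hence embeds. So $\alpha,\beta$ freely generate a subgroup $F$. Let $\mathcal E$ be the set of walls in this subtree. It consists of finitely many $F$-orbits.

Consider the finitely many paths of length $L+n|x|$ that start at the base lift $\tilde v$. If such a path crosses only walls of $\mathcal E$, it has the image of $\alpha x^n$ or of $\beta x^n$. By ($*$) and (a), it then begins with $\alpha$ or $\beta$.

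\emph{Step 3.} In a finitely generated Kleinian group, a product of two finitely generated subgroups is separable \cite[Theorem 2.2]{MM}. Apply this to $F$ and the wall stabilizers. We find a finite index subgroup $G_1$ of $G_0$, with $F\subset G_1\subset\psi^{-1}(L\Z)$, such that each of the remaining paths crosses a wall outside $G_1\mathcal E$.

Counting crossings with the walls outside $G_1\mathcal E$ defines a class $\theta$ on $G_1$. It is nonnegative on the cycles of the corresponding cover of $\Gamma_0$. In the $\theta$-component of $\tilde v$, every infinite path from $\tilde v$ is a word in $\alpha$ and $\beta$. So every cycle of this component passes through $\tilde v$, and the first-return loops are $\alpha$ and $\beta$. Eliminating the other vertices shows that its determinant is $\det(1\pm\alpha\pm\beta)$. The argument for \eqref{face} and Proposition \ref{dets}(3) give
\[
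\det(1-T_0)^{[G_0:G_1]}\geq2/\sqrt3>1.\qedhere
\]
\end{proof}

\subsection{Essential annuli}

Cut $N$ along disjoint Seifert tori. Number the lifts $M_i$ of the pieces to the infinite cyclic cover so that $\phi\to+\infty$ as $i\to-\infty$. Let $\Sigma_i=M_{i-1}\cap M_i$, and let $\partial_-M_i$ be the union of $\Sigma_i$ and the torus components of $\partial M_i$.

\begin{lem}\label{annulus}
If $M_i$ is not a product, then the pair $(M_i,\partial_-M_i)$ contains an essential annulus.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. Call a chain on $\widetilde N$ \emph{summable} if $\phi$ is bounded below on its support and its part over each $M_j$ is $\ell^1$ for the weight $e^{-\varepsilon\psi}$.

By Lemma \ref{entropy}, the number of paths of $\Gamma$ with a given value of $\phi$ grows polynomially with their length. So $\sum T^n$ inverts $1-T$ on summable chains. The blocks $1-T'$ are inverted by geometric series as well. Hence the complex of summable chains is acyclic.

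Each pair $(M_j,\Sigma_j)$ has Euler characteristic zero and collapses to a two-dimensional pair. Its chain complex is therefore homotopy equivalent to a square matrix in degrees $2$ and $1$. This matrix has positive determinant, because Seifert tori are norm minimizing \cite{He}. By Proposition \ref{dets}(1), applied to $G'$ and $\psi$, it is injective on weighted $\ell^2$-chains, hence on weighted $\ell^1$-chains. So the summable homology over $(M_j,\Sigma_j)$ vanishes in degree $2$.

As $M=M_i$ is not a product, $\pi_1\Sigma_i\neq\pi_1M$. Let $b$ be a path in $\widetilde M$ that joins two distinct lifts of $\Sigma_i$. Extend it by two rays descending through the $M_j$ with $j<i$. This gives a summable cycle, which bounds a summable chain. By the previous paragraph, we can push this chain off the $M_j$ with $j>i$, one at a time. Thus $b=\partial z$ in $(\widetilde M,\partial_-\widetilde M)$, where $z$ is $\ell^1$ for the weight $e^{-\varepsilon\psi}$.

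Suppose that there is no essential annulus. By the annulus theorem, the groups of the components of $\partial_-M$ form a malnormal family. The manifold $M$ has a geometrically finite structure whose only cusps are its tori, and in it $\pi_1\Sigma_i$ is geometrically finite without parabolics. By \cite[Theorem 1.5]{Os}, $\pi_1M$ is hyperbolic relative to this family, so its relative Dehn function is linear.

Collapse $(M,\partial_-M)$ to a two-dimensional pair. Since $H_2(\widetilde M,\partial_-\widetilde M)=0$, fillings are unique, and we get $\|z'\|_1\leq C\|\partial z'\|_1$ for all finite relative $2$-chains $z'$. Conjugation by the weight $\min(1,e^{-\varepsilon(\psi-n)})$ changes $\partial$ by $O(\varepsilon)$ in operator norm, uniformly in $n$. For small $\varepsilon$, the inequality thus holds for all these weights with constant $2C$. Apply it to $z$ and let $n\to\infty$. We obtain $\|z\|_1<\infty$.

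The coboundary of the indicator function of the lift of $\Sigma_i$ where $b$ ends is a bounded relative cocycle. It takes the value $1$ on $b$ and the value $0$ on $\partial z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}(1)]
Cut $N$ along as many disjoint Seifert tori as possible so that no piece is a product. This can be done because $J$ is not fibered, and by Haken finiteness. Let $A\subset M_i$ be an annulus given by Lemma \ref{annulus}.

The cusp groups of $G$ form a malnormal family. So $A$ does not join a torus to a torus, or a torus to a peripheral curve of $\Sigma_i$. Nor does it join a peripheral curve of $\Sigma_i$ to a nonseparating one. Indeed, surgering $\Sigma_i$ along $A$ would give a nonseparating sphere in the $0$-surgery on $J$, contrary to \cite{Ga}. Two cases remain.

If $A$ joins a nonseparating curve to a torus, let $V$ be a regular neighbourhood of the union of $A$ and this torus.

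Otherwise $\partial A$ bounds an annulus $A'$ in $\Sigma_i$. The torus $A\cup A'$ bounds a region $V\subset M_i$. As $N$ is hyperbolic and $A$ is essential, $V$ is either a collar of a torus of $\partial M_i$, or a solid torus around which $A$ winds $p\geq2$ times. The longitude of $J$ is not a proper power and is not conjugate into another cusp. So the core of $A'$ is nonseparating.

In both cases, the union of $V$ and a collar of $\Sigma_i$ is a slab, whose top is a Seifert torus. By maximality the rest of $M_i$ is a product, so $M_i$ is a slab.
\end{proof}

\section{The $L^2$-Alexander torsion of a cycle of slabs}\label{asymptotic}

By Lemma \ref{root}, the following statement implies Theorem \ref{formula}(2).

\begin{thm}\label{cycle}
Let $N$ be a hyperbolic cycle of slabs and $\phi$ the class dual to $\Sigma_1$. Put $\omega_i=\omega(p_i)$ and $\kappa=(\prod_i d_i\omega_i^2)^{1/k}$. Then
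\[
\log\tau^{(2)}(N,\phi)(t)\sim\tfrac12k\kappa\,t^{2/k}\qquad(t\to0^+).
\]
\end{thm}

We follow a scheme that is usual for non-normal random matrices. We pass to a self-adjoint operator, compute its resolvent in a weak coupling limit, and bound the small singular values separately. Throughout, $u=t^{1/k}$, and $C$ denotes constants independent of $u$.

\subsection{The Fox matrix}

We may assume that $\phi(\mu)=-1$. Section \ref{slabs} gives an aspherical presentation of $G$ of deficiency one. Its generators are $\mu$ and, for each $i$, the elements $a_i$, $c_i$ and $x_i$ (or $y_i$ if $p_i=\infty$). For $t\leq1$, the torsion is, up to a power of $t$, the determinant of the twisted Fox matrix with the column of $\mu$ deleted \cite{DFL}.

Write $\alpha_i,\gamma_i,\xi_i$ for the coordinates attached to the three generators of index $i$. The relator $x_i^{p_i}=c_i$, or $[c_i,y_i]=1$, gives the row $D_i\xi_i-\gamma_i$. The derivative of $a_i'$ is $\alpha_i+a_ie_i\xi_i$. Here
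\[
D_i=\frac{x_i^{p_i}-1}{x_i-1},\quad e_i=\frac{x_i^{r_i}-1}{x_i-1}\quad(p_i<\infty),\qquad
D_i=\frac{c_i-1}{y_i-1},\quad e_i=1\quad(p_i=\infty).
\]
In the second case we have divided the row by $y_i-1$, which has determinant $1$. In both cases $\det D_i=1$. The other relators express $a_{i+1}$ and $c_{i+1}$ in terms of $a_i'$ and $c_i$.

Add the row of $c_i$ to the row $D_i\xi_i-\gamma_i$. Multiply the three rows that contain $\mu$ by $t\mu^{-1}$, and conjugate by a diagonal matrix of scalars. The matrix becomes
\[
X=D-uB,\qquad D=\bigoplus_{i=1}^k\mathrm{diag}(1,1,D_i),
\]
where $B$ is a matrix over $\C G$ that sends the coordinates of index $i$ to those of index $i+1$. The conjugation lets us multiply the blocks of $B$ by any $b_i>0$ with product $1$. We choose them so that
\begin{equation}\label{balance}
b_i^2d_i\,\omega_i\omega_{i+1}=\kappa .
\end{equation}
By Lemma \ref{groups}(3), the entry of $B$ from $\xi_i$ to $\xi_{i+1}$ is
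\[
W_i=b_i(g_1+\dots+g_{d_i})e_i,
\]
where the $g_j$ lie in distinct double cosets $P_{i+1}gP_i$.

We view $D_i$ and $e_i$ as functions on the dual group of $P_i$. Let $Z_i$ be the zero set of $D_i$. It is the circle $\{c_i=1\}$ if $p_i=\infty$, and the set of nontrivial $p_i$-th roots of unity otherwise. In the latter case, multiply the column $\xi_i$ by a Laurent polynomial in $x_i$ that has no zero on the circle and equals $1/e_i$ on $Z_i$. Keeping the same notation, we now have
\[
e_i=1\ \text{ on }Z_i,\qquad |D_i'(\zeta)|=\frac{p_i}{|\zeta^{r_i}-1|}\quad(\zeta\in Z_i,\ p_i<\infty).
\]
It suffices to prove that $\log\det X-\log\det D\sim k\kappa u^2/2$.

\subsection{Lines and gates}

Consider the self-adjoint operator
\[
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}=H_0+uV,
\]
acting by left multiplication on $\ell^2(G)^{6k}$. We call the basis vectors \emph{sites}. They are row sites or column sites.

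A \emph{line of index $i$} consists of the row and column sites of type $\xi_i$ over a coset $P_ig$. The two sites of type $\alpha_i$, or of type $\gamma_i$, over one element form a \emph{trivial line}. Every operator is the sum of its \emph{on-line} part, whose entries join sites of one line, and its \emph{off-line} part. The operator $H_0$ is on-line. Give a site of index $i$ over $g$ the height $i+k\phi(g)$. The height is constant on lines and $B$ raises it by one, so $V$ is off-line.

Attach to $P_i$ its axis or a small horoball in $\mathbb H^3$. Fix a point $o$ outside all the translates of the horoballs, and place the sites over $g$ at $g^{-1}o$. Each line $\ell$ then runs along an axis, a horoball or a point. Let $\pi_\ell$ be the nearest point projection onto this convex set.

By Lemma \ref{groups}(2) and discreteness, the sets of distinct lines have no common ideal point. They therefore satisfy the Behrstock inequality (see \cite{BBF}): for $\ell\neq\ell'$, the set $\pi_\ell(\ell')$ has diameter at most $C$, and
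\begin{equation}\label{behrstock}
\min\big\{d(\pi_\ell(\ell'),\pi_\ell(o)),\ d(\pi_{\ell'}(\ell),\pi_{\ell'}(o))\big\}\leq C .
\end{equation}

For a large $\rho$, consider on every line $\ell$ the sites within distance $\rho$ of $\pi_\ell(o)$. We call the set of all these sites a \emph{gate}, and we use the same name for the orthogonal projection $Y$ onto it. A gate contains the trivial lines, and it meets every line in a set of bounded diameter. Hence, for an on-line equivariant operator $f$, we have $YfY=Yf^\flat Y$, where $f^\flat$ is the truncation of the Fourier series of $f$ to a fixed finite set.

An operator $A$ is \emph{thin} if $(1-Y)A(1-Y)=0$ for some gate $Y$, so that $A=YA+(1-Y)AY$. By \eqref{behrstock}, \emph{every off-line matrix over $\C G$ is thin}, for a gate that depends only on its support.

\subsection{The resolvent}

For $\eta>0$ let $R_0=(H_0-i\eta)^{-1}$ and $R=(H-i\eta)^{-1}$.

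\begin{lem}\label{free}
(1) As $\eta\to0$, every Fourier coefficient of $R_0$ converges. Its two diagonal entries tend to $0$ on trivial lines. On lines of index $j$ they tend to $i\nu_j$, where $\nu_j$ is a measure on $Z_j$ of mass $\omega_j$.

(2) For every gate $Y$, every $m\geq1$ and all $\eta>0$,
\[
\|R_0^m\|\leq\eta^{-m},\qquad\|YR_0^m\|,\ \|R_0^mY\|\leq C\eta^{1/2-m},\qquad\|YR_0^mY\|\leq C\eta^{1-m}.
\]
For $m\geq2$, the last norm is $o(\eta^{1-m})$ as $\eta\to0$. The three bounds remain true if $Y$ is saturated under $\langle y_j\rangle$ on the lines with $p_j=\infty$.
\end{lem}

\begin{proof}
On a line of index $j$,
\[
R_0=\frac1{|D_j|^2+\eta^2}\begin{pmatrix}i\eta&D_j\\ \overline{D_j}&i\eta\end{pmatrix}.
\]
If $p_j<\infty$, the zeros of $D_j$ are simple. The off-diagonal entries then converge to principal values. The function $\eta/(|D_j|^2+\eta^2)$ converges to a measure of mass
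\[
\sum_{\zeta\in Z_j}\frac1{2|D_j'(\zeta)|}=\frac1{2p_j}\sum_{\zeta\in Z_j}|\zeta^{r_j}-1|=\omega(p_j).
\]
If $p_j=\infty$, apply the same argument to $c_j-1$, for each value of $y_j$, at the parameter $\eta|y_j-1|$. The Fourier coefficients in $c_j$ are bounded uniformly in $y_j$ and $\eta$, and they converge. The mass is the mean of $|y_j-1|/2$, which is $2/\pi$.

This proves (1) and the bound $\|YR_0Y\|\leq C$, also for saturated gates. The other bounds follow from $R_0R_0^*=\eta^{-1}\Ima R_0$.

Finally, a compression of $(H_0-\eta z)^{-1}$ to finitely many sites is holomorphic in $z$, with nonnegative imaginary part on the upper half-plane. As $\eta\to0$, it converges to a constant on the imaginary axis. By Vitali's theorem its derivatives tend to $0$. This gives the estimate for $m\geq2$.
\end{proof}

In short, \emph{each gate next to a factor $R_0^m$ gains $\eta^{1/2}$}. Let $\Theta$ be the scalar $i\kappa/\omega_j$ on lines of index $j$, and $0$ on trivial lines.

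\begin{lem}\label{self}
As $\eta\to0$, the on-line part of $VR_0V$ converges to a matrix over $\C G$. On lines of index $j$, the limit agrees with $\Theta$ on $Z_j$. Moreover, $\tr(R_0V)^2\to-2k\kappa$.
\end{lem}

\begin{proof}
By Lemma \ref{groups}(2), only finitely many Fourier coefficients of $R_0$ contribute to the on-line part. Comparing heights shows that this part has no entry from a column site to a row site.

On column sites of type $\xi_j$, the limit is the part of $iW_j^*\nu_{j+1}W_j$ supported in $P_j$. For $h\in P_{j+1}$, we have $g_l^{-1}hg_{l'}\in P_j$ only if $l=l'$ and $h=1$. So this part is $ib_j^2d_j\omega_{j+1}|e_j|^2$. On row sites, $iW_{j-1}\nu_{j-1}W_{j-1}^*$ gives $ib_{j-1}^2d_{j-1}\omega_{j-1}$ in the same way. By \eqref{balance}, both equal $i\kappa/\omega_j$ on $Z_j$.

Each of these $2k$ types of sites contributes $(i\omega_j)(i\kappa/\omega_j)=-\kappa$ to the limit of $\tr(R_0V)^2$. Trivial lines contribute $0$.
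\end{proof}

\begin{lem}\label{series}
Let $T_n(\eta)=\tr R_0(VR_0)^n$. Then $|T_n|\leq C^{n+1}\eta^{-n/2}$ for all $\eta$. For each $n\geq1$, $T_n=o(\eta^{-n/2})$ as $\eta\to0$.
\end{lem}

\begin{proof}
Fix a gate $Y$ for which $V$ is thin, and which contains the sites over $1\in G$. Then $V=L+L^*$, where $L=YV(1-Y)+\frac12YVY$ satisfies $L=YL$. So $T_n$ is a sum of $6k\cdot2^n$ \emph{words}
\[
\langle S_0L_1S_1\cdots L_nS_n\,s,\ s\rangle,\qquad L_j\in\{L,L^*\},\quad S_j=\Theta^{m_j-1}R_0^{m_j},
\]
where $s$ is a site over $1$ and all $m_j=1$. We allow any $m_j\geq1$. Each letter $L_j$ supplies a gate, and so does each end. Hence the word is $O(\eta^{e})$, where $e=\frac{n+2}2-\sum m_j$. This proves the first assertion.

We show by induction on $n$ that the word is $o(\eta^e)$, unless $n=0$ and $m_0=1$. For $n=0$ this is Lemma \ref{free}(2). Let $n\geq1$.

If $L_n=L^*$, then $L^*S_ns=L^*YS_ns$ is supported in a fixed finite set. This puts one more gate next to $S_{n-1}$. The case $L_1=L$ is symmetric.

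Otherwise the word contains a subword $L^*S_jL$. If $m_j\geq2$, we conclude by Lemma \ref{free}(2). If $m_j=1$, then $L^*R_0L$ agrees with $VR_0^\flat V$ between sites outside $Y$. By Lemma \ref{self},
\[
L^*R_0L=\Theta+A_1+A_2+A_3 .
\]
Here $A_1$ is bounded and thin for a fixed gate, $\|A_2\|\to0$, and $A_3$ is a fixed on-line matrix that vanishes on the zero sets of the $D_i$. In particular $A_3R_0$ is bounded. The terms with $A_1$ and $A_3$ gain $\eta^{1/2}$, and the term with $A_2$ gains $o(1)$. The term with $\Theta$ is a word with $n-2$ letters, the same $e$, and some exponent at least $2$. The induction hypothesis applies to it.
\end{proof}

The same count of gates gives a constant $\Lambda_0$ such that $R=\sum(-u)^nR_0(VR_0)^n$ converges for $\eta\geq\Lambda_0u^2$. In this range, it also gives
\begin{equation}\label{YR}
\|YR\|\leq C\eta^{-1/2}
\end{equation}
for every gate $Y$, saturated or not.

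\subsection{Small singular values}

Let $\Pi$ and $\Pi'$ be the spectral projections of $|X|$ and $|X^*|$ on $[0,\varepsilon]$, and let $\delta$ be their common trace. We bound $\delta$ by compressing a commutator between $\Pi'$ and $\Pi$. This device is used for free variables in \cite{MSY}.

\begin{prop}\label{wegner}
If $u$ is small and $0<\varepsilon\leq u^2$, then $\delta\leq C\varepsilon$.
\end{prop}

\begin{proof}
Suppose that $\varepsilon/\delta\to0$ along a sequence with $u\to0$. We pass to subsequences freely. Each estimate for $\Pi$ below holds for $\Pi'$ by the same argument.

\emph{Step 1.} Write $\Pi=R(H-i\eta)\Pi$ with $\eta=\Lambda_0u^2$. By \eqref{YR}, for every gate $Y$, saturated or not, and every $A$ that is thin for $Y$,
\begin{equation}\label{small}
\|Y\Pi\|\leq Cu,\qquad\|\Pi A\Pi\|\leq Cu\|A\| .
\end{equation}

\emph{Step 2: every part of $Z_i$ carries mass.} Let $\Pi_i$ be the $\xi_i$-component of $\Pi$. Define a measure on the dual of $P_i$ by $m_i(f)=\|f\Pi_i\|_2^2/\delta$, for indicator functions $f$. By \eqref{small}, the other components of $\Pi$ are $O(u)$. So the total masses of the $m_i$ have limits $\bar m_i$ with sum $1$.

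Suppose $\bar m_{i-1}>0$, and let $\Lambda\geq1$. If $p_i<\infty$, let $f$ be the indicator of the component of $\{|D_i|\leq\Lambda u^2\}$ around some $\zeta\in Z_i$. If $p_i=\infty$, let $f$ be the indicator of $\{|D_i|\leq\Lambda u^2,\ y_i\in E\}$, where $E$ is any subset of the circle of normalized measure at least $1/8$. In both cases $\tr f\asymp\Lambda u^2$, uniformly in $E$.

Put $W=W_{i-1}$. Since $\|X\Pi\|\leq u^2$, we have $D_i\Pi_i=uW\Pi_{i-1}+O(u^2)$. Hence
\begin{equation}\label{mass}
\Lambda\,m_i(f)^{1/2}\ \geq\ \frac{\|fW\Pi_{i-1}\|_2}{u\sqrt\delta}-C .
\end{equation}
As $W$ is thin, $(1-Y)W\Pi_{i-1}=O(u)$. Also $\|f^\flat\|\leq C\tr f$, so $\|fY\|\leq Cu\sqrt\Lambda$. For small $u$ it follows that
\[
\Pi_{i-1}^*W^*fW\Pi_{i-1}=\Pi_{i-1}^*W^*f^\flat W\Pi_{i-1}+O(u^2\sqrt\Lambda).
\]
By \eqref{small}, the off-line part of $W^*f^\flat W$ contributes $O(\Lambda u^3)$. The on-line part is $b_{i-1}^2d_{i-1}|e_{i-1}|^2\tr f$, as in Lemma \ref{self}. Finally $(|e_{i-1}|^2-1)\Pi_{i-1}=O(u)$, because $D\Pi=O(u)$. Taking traces, we get for small $u$
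\[
\|fW\Pi_{i-1}\|_2^2\ \geq\ u^2\delta\,\big(\Lambda\bar m_{i-1}/C-C\sqrt\Lambda\big).
\]
For a large fixed $\Lambda$, \eqref{mass} now bounds $m_i(f)$ below by a positive constant. In particular $\bar m_i>0$. Going around the cycle, we obtain the following for all $i$, with some $c>0$.
\begin{itemize}
\item[(i)] If $p_i<\infty$, the weak limit of $m_i$ has an atom at every $\zeta\in Z_i$.
\item[(ii)] If $p_i=\infty$, the $y_i$-marginal of $m_i$ has density at least $c$ outside a set of measure $1/8$.
\end{itemize}

\emph{Step 3: a cutting surface.} We use the ubiquity theorems of Cooper and Futer \cite[Theorems 1.1 and 1.2]{CF} to choose a quasi-Fuchsian subgroup $Q<G$.

\emph{Case A: some $p_i$ is finite.} Take a closed surface group $Q$ whose limit set separates the ends of the axis of $P_i$. Call a line \emph{transverse} if it runs along an axis whose ends are separated by this limit set.

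\emph{Case B: all $p_i$ are infinite.} Take a cusped surface group $Q$ whose boundary curves are all homotopic to powers of $y_1$. Call a line \emph{transverse} if the centre of its horoball is a cusp of $Q$.

We may assume that $Q$ preserves the two sides of its convex hull $\mathcal C$. The sites within any given distance of $\mathcal C$ form finitely many $Q$-orbits.

Let $\chi$ be the indicator function of the sites on one side of $\mathcal C$. We modify it equivariantly, within a bounded distance of $\mathcal C$. A line that is not transverse either stays near $\mathcal C$, or has $\chi$ constant outside a finite set. We make $\chi$ constant on it. In Case B, seen from the centre of a transverse horoball, $\mathcal C$ lies over a strip parallel to $y_1$. There we make $\chi$ a step function of the exponent of $c_1$.

Then $S=[D,\chi]$ is on-line and supported on a $Q$-invariant set $\Omega$ of sites of transverse lines. In Case A, $\Omega$ is finite on each line. In Case B, it consists on each line of one $\langle y_1\rangle$-coset of column sites and one of row sites, and $|S|=|y_1-1|^{-1}\geq1/2$.

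For the rest of the proof, traces and dimensions are taken with respect to $Q$. As $\|X\Pi\|$ and $\|\Pi'X\|$ are at most $\varepsilon$,
\[
\|\Pi'[X,\chi]\Pi\|\leq2\varepsilon=o(\delta).
\]
The operator $[B,\chi]$ is supported on finitely many orbits of sites. The compressions of $\Pi$ and $\Pi'$ to these orbits have trace $O(\delta)$, so $\Pi'[B,\chi]\Pi$ has trace norm $O(\delta)$. Hence $\Pi'S\Pi/\delta\to0$ in measure. Let $A$ and $A'$ be the compressions of $\Pi/\delta$ and $\Pi'/\delta$ to the column and row sites of $\Omega$. By polar decomposition,
\begin{equation}\label{flux}
A'^{1/2}SA^{1/2}\to0\quad\text{in measure.}
\end{equation}

\emph{Step 4: the off-line part of $A$ tends to $0$ in trace norm.} Let $\beta$ be a bounded, off-line, $Q$-equivariant operator on $\ell^2(\Omega)$. The sum $\tilde\beta$ of its translates over the cosets of $Q$ is $G$-equivariant and has norm at most $C\|\beta\|$. The $Q$-trace of $\beta A$ is the $G$-trace of $\tilde\beta\Pi/\delta$.

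Suppose $\tilde\beta$ has a nonzero entry between $s\in\ell$ and $s'\in\ell'$. Both sites are near one translate of $\mathcal C$, which crosses $\ell$ and $\ell'$. The projection of this translate to $\ell$ stays at bounded distance from $s$ in Case A, and from $\langle y_1\rangle s$ in Case B. The same therefore holds for $\pi_\ell(\ell')$, and symmetrically for $\ell'$. By \eqref{behrstock}, $\tilde\beta$ is thin for a fixed gate, saturated in Case B. So \eqref{small} bounds the trace of $\beta A$ by $Cu\|\beta\|$. The claim follows by duality.

\emph{Step 5.} In Case B, (ii) and Step 4 show that $A$ and $A'$ are bounded below by $c/2$ on spectral subspaces of relative codimension at most $1/4$. Then $A'^{1/2}SA^{1/2}$ is bounded below on a subspace of relative dimension $1/2$. This contradicts \eqref{flux}.

In Case A, the on-line part of $A$ consists of finite Toeplitz matrices of the measures $m_i$. So $A$ and $A'$ converge in trace norm to on-line operators $A_\infty$ and $A'_\infty$, and \eqref{flux} gives $A'_\infty SA_\infty=0$. Take a transverse line, of index $i$, and $\zeta\in Z_i$. Let $z$ be the restriction to $\Omega$ of the unimodular wave on this line on which $x_i$ acts by $\zeta$. By (i), $z$ lies in the ranges of $A_\infty$ and $A'_\infty$, so $\langle Sz,z\rangle=0$.

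But $\chi$ goes from $0$ to $1$ along the line. Hence $\langle[x_i^n,\chi]z,z\rangle=\pm n\zeta^n$, with a sign independent of $n$. So $\langle Sz,z\rangle=\pm\zeta D_i'(\zeta)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
The derivative of $\frac12\tr\log(X^*X+\eta^2)$ in $\eta$ is $\frac12\Ima\tr R$. Therefore
\[
\log\det X-\log\det D=-\frac12\int_0^\infty\Ima(\tr R-\tr R_0)\,d\eta .
\]
We split the integral at $\Lambda u^2$, where $\Lambda\geq\Lambda_0$.

By Lemma \ref{series}, $\tr R-\tr R_0\to0$ at $\eta=\lambda u^2$ for each $\lambda\geq\Lambda_0$. Vitali's theorem, applied to $z\mapsto\tr(H-u^2z)^{-1}$, extends this to each $\lambda>0$.

Furthermore, $\Ima\tr R$ is bounded for $\eta\leq\Lambda_0u^2$. The singular values below $u^2$ contribute a bounded amount by Proposition \ref{wegner}. The others contribute at most a constant times the value at $\eta=\Lambda_0u^2$. By dominated convergence, the integral over $[0,\Lambda u^2]$ is $o(u^2)$.

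On $[\Lambda u^2,\infty)$ we integrate the series term by term. We have $T_1=0$, since $V$ is off-line. The terms with $n\geq3$ contribute $O(u^2\Lambda^{-1/2})$ in total. Finally, by Lemma \ref{self},
\[
\int_\eta^\infty T_2=\frac i2\tr(R_0V)^2\ \longrightarrow\ -ik\kappa\qquad(\eta\to0).
\]
Hence $\log\det X-\log\det D=u^2\big(k\kappa/2+O(\Lambda^{-1/2})+o(1)\big)$, and $\Lambda$ is arbitrary.
\end{proof}

\section{Detection of the two-bridge knots of genus one}\label{detection}

\begin{lem}\label{arith}
Let $m,n\geq2$ and $d\geq1$ be integers, and let $2\leq p,q\leq\infty$.

(1) If $d\,\omega(p)^2=\omega(m)^2$, then $d=1$ and $p=m$.

(2) If $d\,\omega(p)^2\omega(q)^2=\omega(m)^2\omega(n)^2$, then $d=1$ and $\{p,q\}=\{m,n\}$.
\end{lem}

\begin{proof}
The function $\omega$ increases strictly from $1/2$ to $2/\pi$. Since $(4/\pi)^2<2$, this gives (1).

In (2), $p$ and $q$ are finite because $\pi$ is transcendental. With $\zeta=e^{i\pi/p}$, we have $\cot\frac\pi{2p}=i\frac{\zeta+1}{\zeta-1}$. This is a unit, unless $p=\ell^e$ is a power of an odd prime. In that case its valuation is $1/(\ell^{e-1}(\ell-1))$ at the places above $\ell$, and $0$ elsewhere.

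Since $(4/\pi)^4<3$, we have $d\leq2$. The $2$-adic valuation of each $\omega$ is an integer, so $d\neq2$. Thus $\omega(p)\omega(q)=\omega(m)\omega(n)$. If some number occurs on both sides, we conclude by monotonicity. Suppose that none does.

Assume that one of the four numbers is a power $\ell^e$ of an odd prime, and take $e$ maximal for this $\ell$. It occurs once or twice, on one side only. Comparing valuations above $\ell$ modulo $\Z$ forces $\ell^e=3$, occurring twice. By monotonicity the other side then contains $2$, and its remaining factor is $2\omega(3)^2=2/3>2/\pi$. This is impossible.

So all four cotangents are units, and $pq=mn$. The Taylor coefficients of $\log(\tan x/x)$ are nonnegative, so $-\log\omega(p)$ is a strictly convex function of $\log p$. This forces $\{p,q\}=\{m,n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unknot, the trefoil and $4_1$ are treated in \cite{BA1,BA2}. So let $K=K(m,n)$ with $|m|\geq2$ and $n\neq0$. Its exterior is a hyperbolic cycle of one or two slabs, with all $d_i=1$. By Theorem \ref{cycle}, $\Al_K$ is monic and not constant near $0$.

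Suppose $\Al_J=\Al_K$. Then $J$ has genus one and is not fibered, so Theorem \ref{formula} applies to it. Comparing exponents, the two cycles have the same number of slabs. By Lemma \ref{arith}, they have the same orders and intersection numbers. In particular all the orders are finite, so $M_J$ itself is a cycle of slabs, with the same volume as $M_K$. By \cite{GL}, it suffices to show that $M_J$ and $M_K$ are homeomorphic.

We use two remarks. First, a Dehn twist along $c_i$ can be absorbed into $M_i$ by changing $r_i$. Second, a slab acts on $H_1(\Sigma;\mathbb Q)$ by a transvection along $c_i$ of parameter $\pm r_i/p_i$. Let $h\in SL_2(\mathbb Q)$ be the composite around the cycle. Abelianizing the presentation, the condition $H_1(M_J)=\Z$ reads
\begin{equation}\label{homology}
p_1\cdots p_k\,|2-\operatorname{trace}h|=1 .
\end{equation}

\emph{Two slabs.} As $d_1=d_2=1$, the gluing maps combine to $\pm\mathrm{Id}$ once twists along $c_1$ and $c_2$ have been absorbed. So $M_J=N^\pm(|m|,r_1;|n|,r_2)$. A reflection of $\Sigma$ shows that $(r_1,r_2)$ and $(-r_1,-r_2)$ give homeomorphic manifolds.

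For the sign $-$, \eqref{homology} gives $|r_1r_2|=4|mn|\pm1$. Proposition \ref{volumes}(3) would then give $\vol(J)>\vol(K)$. So the sign is $+$, and \eqref{homology} gives $|r_1r_2|=1$. By Proposition \ref{volumes}(2), the volume determines the sign of $r_1r_2$. Hence $M_J\cong M_K$.

\emph{One slab.} As $d_1=1$, after absorbing twists the gluing map is one of the two rotations of order four. A reflection exchanges them, so we may fix one. Then \eqref{homology} leaves two values of $r_1$, of the same sign, with $|r_1|=2|m|\pm1$. The double cyclic cover of $M_J$ is $N^-(|m|,r_1;|m|,r_1)$. By Proposition \ref{volumes}(1), the two values give different volumes. Hence $M_J\cong M_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The fibered knots of genus one are the trefoils and $4_1$, which are detected. So let $K$ be non-fibered, of genus one, with monic invariant.

If $K$ is not a satellite, all its orders are finite, and the constant in Theorem \ref{formula}(2) is algebraic. A knot with the same invariant then has no slab of order $\infty$. It is thus hyperbolic, of volume $\vol(K)$. There are finitely many such knots, by the J\o rgensen--Thurston theorem \cite{Th} and \cite{GL}.

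If $K$ is a satellite, Lemma \ref{root} gives a companion with winding number zero and volume zero. Replacing it by any nontrivial torus knot leaves the invariant unchanged, and this produces infinitely many knots.
\end{proof}

\section{Proof of Proposition \ref{volumes}}\label{volproof}

The involution $-\mathrm{Id}$ of $\Sigma$ extends over every slab. So $N^+$ and $N^-$ have the same double cyclic cover, and we only need to consider $N^+$. We deform Thurston's decomposition of the Borromean exterior into two ideal octahedra \cite{Th}. We then find the filled structure by the variational method of Casson and Rivin \cite{FG}. Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron.

\subsection{Ideal pyramids}

For $|T|<1$, consider the ideal pyramid with base $1,i,-1,-i$ and apex $T$. Put
\[
w=\log\frac{1+T}{1-T}=B+iY,\qquad\sigma=\frac1i\log\frac{1+iT}{1-iT}=X+iA .
\]
Then $\tan X+i\tan Y=2T/(1-|T|^2)$, so $(X,Y)$ ranges bijectively over the square $(-\frac\pi2,\frac\pi2)^2$. A direct computation gives
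\begin{equation}\label{trig}
\sinh B=\tan X\cos Y,\qquad\sinh A=\tan Y\cos X,\qquad\sin Y=\tanh A\cosh B .
\end{equation}
The lateral dihedral angles are $\frac\pi2\mp X$ at $\pm1$ and $\frac\pi2\mp Y$ at $\pm i$. For symmetric horospheres at the base, the lateral edge at $\zeta$ has length $2\log|T-\zeta|$ up to a common constant. By Schl\"afli's formula, the volume of the pyramid is $v_8/2-U(X,Y)$, where $U(0)=0$ and $\nabla U=(B,A)$.

The function $U$ is symmetric and even in each variable, and it tends to $v_8/2$ at the boundary of the square. Differentiating \eqref{trig}, we find that $U_{XY}<0$ for $X,Y>0$, and that the Hessian of $U$ has eigenvalues
\begin{equation}\label{hess}
(1+\tan^2X+\tan^2Y)^{\pm1/2}.
\end{equation}

\subsection{A volume formula}

For $x,y\in\R^2$, put
\[
E(x,y)=U(x_2+y_1,\,y_2+x_1)+U(x_2-y_1,\,y_2-x_1).
\]
This function is strictly convex. It is even in $y$, and even in each pair $(x_j,y_j)$. Let $e(r_1,r_2)$ be its infimum under the constraints
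\begin{equation}\label{constraint}
2p_jx_j+r_jy_j=\pi\qquad(j=1,2).
\end{equation}
At $y=0$ we have $E\leq4U(\frac\pi4,0)\leq2\sqrt2(\frac\pi4)^2<v_8/2$. So the infimum is attained at a unique interior point.

\begin{lem}\label{volformula}
For a suitable convention on the signs of $r_1$ and $r_2$, the manifold $N^+$ is hyperbolic and $v(r_1,r_2)=2v_8-2e(r_1,r_2)$.
\end{lem}

The assertions of Proposition \ref{volumes} do not depend on this convention.

\begin{proof}
In $\R^3/\Z^3$, take the circles
\[
c_1=\R\times0\times0,\qquad c_2=0\times\R\times\tfrac12,\qquad K=\tfrac12\times\tfrac12\times\R .
\]
Their complement consists of two ideal octahedra $O_1$ and $O_2$, centred at $(\frac12,0,\frac12)$ and $(0,\frac12,0)$. In the three coordinate directions, their vertices are $(c_2^\pm,K^\pm,c_1^\pm)$ and $(K^\pm,c_1^\pm,c_2^\pm)$ respectively. The face of $O_1$ in each octant is glued to the face of $O_2$ in the opposite octant, respecting the cusps.

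Let $O(T,T')$ be the union of the two pyramids with base $1,i,-1,-i$ and apexes $T$ and $1/T'$. Primes refer to $T'$. The \emph{weight} of an edge is the logarithm of its edge invariant, minus $\pi i/2$. The weights are as follows:
\begin{itemize}
\item from $T$ to $1,i,-1,-i$: $\ -i\sigma,\ -w,\ i\sigma,\ w$;
\item from $1/T'$ to $1,i,-1,-i$: $\ -i\sigma',\ w',\ i\sigma',\ -w'$;
\item from $\zeta$ to $i\zeta$: $\ \log\dfrac{(1+iT/\zeta)(1-\zeta T')}{(1-T/\zeta)(1-i\zeta T')}$.
\end{itemize}
So the two base edges at $\pm1$ have total weight $\pm i(\sigma+\sigma')$, and those at $\pm i$ have total weight $\pm(w-w')$.

Take $O_1=O(T,T')$ with $(K^+,c_2^+,c_1^+)=(1,i,T)$. Take $O_2=O(-iT',iT)$ with $(K^+,c_1^+,c_2^-)=(1,i,-iT')$. For $O_2$, the parameters $(w,i\sigma,w',i\sigma')$ become $(-i\sigma',w',i\sigma,-w)$.

Each of the six edges of the decomposition comes from a vertex of $O_1$ and the vertex of $O_2$ in the opposite direction. It consists of the four edges at these vertices that join their two cusps. In the three directions, the total weights are, up to sign,
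\[
(w-w')+(w'-w),\qquad -i(\sigma+\sigma')+i(\sigma+\sigma'),\qquad 0+0 .
\]
So the gluing equations hold.

Each cusp is tiled by four squares. The logarithmic holonomy of a straight strip of four squares is the sum of the eight weights along its left side. For $K$ this sum is $0$, so this cusp is complete. For $c_j$, the two strips advance twice along $c_j$ and turn once around it, in opposite senses. Up to a common sign, the sums are
\[
2i(\sigma-\sigma')\pm2(w-w')\ \text{ for }c_1,\qquad 2(w+w')\pm2i(\sigma+\sigma')\ \text{ for }c_2 .
\]
The Dehn filling equations are therefore
\[
r_1\,i(\sigma-\sigma')+2p_1(w-w')=2\pi i,\qquad r_2(w+w')+2p_2\,i(\sigma+\sigma')=2\pi i .
\]
Put $(X,Y)=(x_2+y_1,y_2+x_1)$ and $(X',Y')=(x_2-y_1,y_2-x_1)$. The imaginary parts of these equations are \eqref{constraint}. Their real parts are
\begin{equation}\label{critical}
2p_1(B-B')=r_1(A-A'),\qquad2p_2(A+A')=r_2(B+B'),
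\end{equation}
which are the Lagrange conditions for $E$. So the minimum point solves the equations with positively oriented pyramids. By \cite[Chapter 4]{Th}, the completion is the hyperbolic structure of $N^+$. Its volume is the total volume of the four pyramids.
\end{proof}

\subsection{Details of the proof}

\emph{Part (1).} Let $(x,y)$ be the minimum point for $(r_1,r_2)$. Then $y\neq0$, because at $y=0$ we have $\partial_yE=0$ and $\partial_{x_j}E>0$. The point $(x,y/\lambda)$ satisfies the constraints for $(\lambda r_1,\lambda r_2)$. As $E$ is strictly convex and even in $y$, we have $E(x,y/\lambda)<E(x,y)$.

\emph{Part (2).} Since $U_{XY}<0$ in the positive quadrant, replacing the four coordinates by their absolute values does not increase $E$. It decreases $E$ strictly if $x_1x_2y_1y_2<0$. Shrinking a nonzero pair $(x_j,y_j)$ towards $0$ also decreases $E$ strictly.

These two operations turn any admissible point for $(1,\pm1)$ into an admissible point for $(1,1)$ with nonnegative coordinates. So $e(1,1)\leq e(1,-1)$, and the minimum point $(x,y)$ for $(1,1)$ has nonnegative coordinates.

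These coordinates are in fact positive. Indeed, $x_j=(\pi-y_j)/2p_j$ lies in $(0,\frac\pi4]$. If $y_1=0$, then $B-B'\leq0<A-A'$, contrary to \eqref{critical}. By symmetry $y_2>0$.

If $e(1,1)=e(1,-1)$, no shrinking can occur above. The minimum point for $(1,-1)$ would then be $(x,(y_1,-y_2))$, where $E$ is strictly larger than $E(x,y)$. So $e(1,1)<e(1,-1)$.

\emph{Part (3).} We keep the minimum point $(x,y)$ for $(1,1)$. We must find an admissible point for $(r_1,r_2)$ at which $E$ is smaller.

For $z\in[0,\frac\pi4]^2$, put
\[
\mathcal D(z;h)=U(z+h)+U(z-h)-2U(z)=\int_{-1}^1(1-|s|)\,U''(z+sh)(h,h)\,ds .
\]
By \eqref{hess},
\begin{equation}\label{upper}
\mathcal D(z;h)\leq\sqrt7\,|h|^2\qquad\text{if }z\pm h\in[-\tfrac\pi3,\tfrac\pi3]^2 .
\end{equation}
Suppose instead that $h$ has nonnegative coordinates and that $z+h$ is in the square. Then $z+sh$ lies in $[-\frac\pi4,\frac\pi4]^2$ for $-\frac12\leq s\leq0$, and in $[0,\frac\pi3]^2$ for $0\leq s\leq\frac13$. Hence
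\begin{equation}\label{lower}
\mathcal D(z;h)\geq\Big(\frac3{8\sqrt3}+\frac5{18\sqrt7}\Big)|h|^2\geq0.32\,|h|^2 .
\end{equation}

Suppose first that $|r_1|,|r_2|\geq3$. With $z=(x_2,x_1)$ we have $E(x,y)=2U(z)+\mathcal D(z;y)$. The point $(x,(y_1/r_1,y_2/r_2))$ is admissible for $(r_1,r_2)$. Since $\sqrt7/9<0.32$, the bounds \eqref{upper} and \eqref{lower} show that $E$ is smaller there.

Otherwise, by symmetry, we may assume that $r_2=1$. Then $|r_1|\geq8p_1-1\geq7.5\,p_1$. We claim that $y_2\leq\frac\pi4$. If not, then $Y'>0$ and $A'>0$. Since $B'\leq\arsinh1<0.89$, the equations \eqref{critical} give
\[
B\leq0.89+A/4,\qquad A\leq(B+0.89)/4 .
\]
So $A<0.475$ and $B<1.01$. By \eqref{trig}, $\sin Y<0.69$. This contradicts $Y>\frac\pi4$.

Now put $z=(x_2,y_2)\in[0,\frac\pi4]^2$ and $h=(y_1,x_1)$, so that $E(x,y)=2U(z)+\mathcal D(z;h)$. Let $b=\pi/2p_1$. The constraint \eqref{constraint} gives $|h|^2\geq\frac{16}{17}b^2$, so $\mathcal D(z;h)>0.3\,b^2$ by \eqref{lower}.

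Replacing $h$ by $h'=(\pi/r_1,0)$ gives an admissible point for $(r_1,1)$. We have $|h'|\leq\frac4{15}b<\frac\pi{12}$, so $\mathcal D(z;h')<0.19\,b^2$ by \eqref{upper}. This completes the proof of Proposition \ref{volumes}. \qed

\section{Open questions}\label{open}

(1) Does the $L^2$-Alexander invariant detect every two-bridge knot, or even every hyperbolic knot, up to mirror image and reversal? We can neither prove nor disprove this. Our argument uses genus one in an essential way, since only then are the gluing maps determined, up to twists and a sign, by the conditions $d_i=1$.

(2) In Corollary \ref{finite}, is every knot that is not a satellite actually detected? This would require a comparison of volumes for cycles with larger $k$ or $d_i$.

(3) What replaces Theorem \ref{formula}(2) when the invariant is not monic? If the asymptotics at $0$ always revealed the companions of winding number zero, this would remove the known source of infinite families with one invariant.

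\end{document}
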